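\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pol}{Pol}
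\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Compact abelian Lie group arrangements]{Betti numbers of compact abelian Lie group arrangements and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Betti numbers of complements of elliptic arrangements are not combinatorial. For every elliptic curve $E$ with complex multiplication, there are two essential arrangements in a power of $E$ whose posets of layers are isomorphic and whose complements have different Betti numbers. Together with a theorem of Pagaria, this gives a dichotomy: the poset of layers determines the Betti numbers if and only if $E$ does not have complex multiplication.

We also treat essential arrangements defined over $\Z$ for an arbitrary connected abelian Lie group $G$. Their rational Betti numbers are always determined by the poset of layers. Their integral homology is determined by it if and only if $G$ is non-compact or a circle.
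\end{abstract}

\keywords{Elliptic arrangement, poset of layers, Poincar\'e polynomial, complex multiplication}
\maketitle
\tableofcontents

\section{Introduction}

The Betti numbers of the complement are the most basic topological invariants of an arrangement. In the classical cases they depend only on how the members of the arrangement intersect. This was proved by Orlik and Solomon \cite{os} for complex hyperplanes, and by Looijenga, De Concini-Procesi and Moci for toric arrangements (\cite{loo, dp, moci}). The intersection pattern is recorded by the \emph{poset of layers}, whose elements are the connected components of intersections. Finer invariants, such as the fundamental group (\cite{ryb}) and the integral cohomology ring (\cite{pag-two}), need not be determined by this poset.

Liu, Tran and Yoshinaga \cite{lty} placed the results on Betti numbers in a single framework. A list of vectors in $\Z^r$ defines an arrangement of subgroups of $G^r$ for any abelian Lie group $G$. For non-compact $G$, they proved that the complement has torsion-free homology and that its Poincar\'e polynomial is a specialization of the $G$-Tutte polynomial. They also observed that the formula and its proof break down when $G$ is compact.

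Work on compact groups has centered on the case of an elliptic curve $E$. Bibby \cite{bibby} and Dupont \cite{dup} constructed differential graded algebras that compute the rational cohomology. Pagaria showed that the Tutte polynomial does not determine the Betti numbers \cite{pag-tutte}, but that for arrangements defined over $\Z$ the poset of layers determines the rational cohomology algebra \cite{pag-ell}. Bibby and Ramsey \cite{br} recently extended the algebraic model to compact complex groups of higher dimension, and found torsion in the integral cohomology.

Integer vectors account for all codimension one abelian subvarieties of the powers of $E$ only when $\End(E)=\Z$. The remaining curves, those with complex multiplication, were taken up by Moci, Pagaria, Pismataro and Vargas \cite{mppv}, who showed that the Euler characteristic of the complement is still combinatorial. To our knowledge, no two essential arrangements over the same group, with isomorphic posets of layers, were known to have different Betti numbers.

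Our aim is to decide, in all of these settings, whether the poset of layers determines the homology of the complement. The main result is the following (Theorem \ref{thm:main} and Corollary \ref{cor:dichotomy}).
\begin{quote}
\emph{Let $E$ be an elliptic curve. The Betti numbers of complements of essential arrangements in powers of $E$ are determined by the poset of layers if and only if $E$ does not have complex multiplication.}
\end{quote}
The ``if'' part is Pagaria's. The ``only if'' part is new, and its proof rests on two ideas. The first, modelled on Rybnikov's construction \cite{ryb}, is to glue two arrangements along a common copy of $E$ and then to replace one of them by its complex conjugate. The second allows us to detect this change without computing any Betti number. We show that the dimension of a space of polynomials with bounded degrees along prescribed lines is a universal integral linear combination of Betti numbers of elliptic arrangements. Such spaces can be designed to tell a complex number from its conjugate.

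The paper is arranged in the following way.

\S\ref{sec:background} fixes notation and recalls the non-compact case.

In \S\ref{sec:mutation} we define gluing and mutation, and prove that a sufficiently divisible gluing has the same poset of layers as its mutation.

In \S\ref{sec:local} we express the cohomology of certain unipotent local systems through ordinary Poincar\'e polynomials of larger arrangements.

In \S\ref{sec:cm} we construct the spaces of polynomials and prove the main theorem.

In \S\ref{sec:rigid} we prove that the poset does determine the rational Betti numbers in two situations: for arrangements defined over $\Z$ and compact groups of any dimension, and for elliptic arrangements with a $3$-connected matroid. The latter shows that a decomposition like our gluing is unavoidable.

In \S\ref{sec:integral} we show that, for every compact $G$ of dimension at least two, the poset does not determine the integral homology, even for arrangements defined over $\Z$. Hence the groups treated in \cite{lty}, together with the circle, are exactly the connected groups for which the integral homology is combinatorial.

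\medskip
\noindent\emph{Conventions}: A list is a finite family with labelled entries, and repetitions are allowed. For a local system $\V$ of complex vector spaces on a space $Z$, we write $P(Z;\V)=\sum_k\dim H^k(Z;\V)\,t^k$ and $P(Z)=P(Z;\C)$. A \emph{polynomial} on a complex vector space $Q$ is a polynomial in the linear coordinates \emph{and their complex conjugates}. These form a graded algebra $\Pol(Q)$, and a \emph{form} is a homogeneous element of it.

\section{Background}\label{sec:background}

In this section, we define the arrangements under consideration and state the known results for non-compact groups.

\subsection{Arrangements and posets of layers}

Let $G$ be a connected abelian Lie group of dimension $g\geq1$. We use a ring $R$ of endomorphisms of $G$ of one of two kinds.
\begin{itemize}
\item[(i)] $G$ is arbitrary and $R=\Z$. We then speak of arrangements \emph{defined over $\Z$}.
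\item[(ii)] $G=E=\C/\Lambda$ is an elliptic curve and $R=\End(E)=\{a\in\C\mid a\Lambda\subset\Lambda\}$. We then speak of \emph{elliptic arrangements over $E$}.
\end{itemize}
In case (ii), either $R=\Z$, or $R$ is an order in an imaginary quadratic field $K$. In the latter case $E$ has \emph{complex multiplication}, and $R$ is stable under complex conjugation.

A vector $\alpha\in R^r$ defines a homomorphism $\alpha:G^r\to G$. Let $\A=(\alpha_1,\dots,\alpha_n)$ be a list of nonzero vectors in $R^r$. Put $H_i=\Ker\alpha_i$ and $H_S=\bigcap_{i\in S}H_i$, with $H_\emptyset=G^r$. The complement is
\[
\M(\A)=G^r\smallsetminus\bigcup_{i=1}^nH_i .
\]
A \emph{layer} is a connected component of some $H_S$. The layers, ordered by reverse inclusion, form the \emph{poset of layers} $\cC(\A)$. If $G$ is compact, every layer is a translate of a subtorus by a torsion point. We call $\A$ \emph{essential} if its vectors span $\C^r$. Then $r$ is the rank of the poset $\cC(\A)$.

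\subsection{Non-compact groups and the circle}

Let $R=\Z$, and let $r_S$ be the rank of $\{\alpha_i\}_{i\in S}$. The $G$-characteristic polynomial of \cite{lty} is
\[
\chi_\A^G(t)=\sum_S(-1)^{\#S}\,\#\pi_0(H_S)\,t^{r-r_S}.
\]
Grouping the terms by layers and applying the crosscut theorem gives $\chi^G_\A(t)=\sum_{W}\mu(G^r,W)\,t^{r-\rank W}$, where $\mu$ is the M\"obius function of $\cC(\A)$.

\begin{theorem}[{\cite[\S7]{lty}}]\label{thm:lty}
If $G=(S^1)^p\times\R^q$ with $q>0$, then $H_*(\M(\A);\Z)$ is torsion free and
\[
P(\M(\A))=(-t^{g-1})^r\,\chi^G_\A\left(-\frac{(1+t)^p}{t^{g-1}}\right).
\]
\end{theorem}

If $G=S^1$ and $\A$ is essential, then $\M(\A)$ is a disjoint union of open polytopes. Their number is the Euler characteristic, which is $(-1)^r\chi_\A^G(0)$ by \cite[\S5]{lty}. So in both cases $\cC(\A)$ determines the integral homology of the complement of an essential arrangement.

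\section{Mutations of elliptic arrangements}\label{sec:mutation}

In this section, $E$ has complex multiplication. We introduce an operation that changes the equations of an arrangement but not its poset of layers.

\subsection{Gluing and mutation}

A \emph{based list} is a list $\B$ of nonzero vectors $(a_j,\beta_j)\in R\times R^r$. We regard its arrangement in $E\times E^r$ as a family over the first factor. Let $\overline\B$ be the list of complex conjugate vectors, and for a positive integer $N$ let $\B^N$ be the list of the vectors $(Na_j,\beta_j)$.

\begin{definition}
Let $\B_1\subset R\times R^{r_1}$ and $\B_2\subset R\times R^{r_2}$ be based lists. Their \emph{gluing} $\B_1*_N\B_2$ is the list in $R\times R^{r_1}\times R^{r_2}$ consisting of
\[
(Na_j,\beta_j,0)\ \text{ for }(a_j,\beta_j)\in\B_1,\qquad
(a_j,0,\beta_j)\ \text{ for }(a_j,\beta_j)\in\B_2 .
\]
Its \emph{mutation} is $\B_1*_N\overline{\B_2}$.
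\end{definition}

At the level of matrices, mutation corresponds to the cut-transpose operation, which preserves principal minors (\cite{aa, cggr}). We need the stronger statement that it can preserve the whole poset of layers.

\subsection{Layers of a based list}

Let $\B$ be a based list. The first projection maps each layer either onto $E$ or to a torsion point. We call the layer \emph{horizontal} or \emph{vertical} accordingly. For $X\subset E\times E^r$, let $X_z\subset E^r$ be its fiber over $z\in E$.

Let $\cC_z(\B)$ be the poset of connected components of the sets $(H_S)_z$. We call $C\in\cC_z(\B)$ \emph{vertical} if $\{z\}\times C$ is a layer. We say that $z,z'\in E$ are \emph{equivalent for $\B$} if there is a poset isomorphism $\cC_z(\B)\to\cC_{z'}(\B)$, $C\mapsto C'$, such that
\begin{itemize}
\item $C$ is vertical if and only if $C'$ is vertical, and
\item for each horizontal layer $L$, we have $C\subset L_z$ if and only if $C'\subset L_{z'}$.
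\end{itemize}

\begin{lemma}\label{lem:equiv}
Let $\B$ be a based list.
\begin{itemize}
\item[(1)] If no vertical layer lies over $z$ or over $z'$, then $z$ and $z'$ are equivalent for $\B$.
\item[(2)] Let $d\geq1$. For all sufficiently divisible $N$, the horizontal layers of $\B^N$ have connected fibers, and any two $d$-torsion points of $E$ are equivalent for $\B^N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Every $C\in\cC_z(\B)$ is a component of $L_z$ for some horizontal layer $L$. Suppose that $C\subset L'_z$ for a layer $L'$. The component of $L\cap L'$ containing $\{z\}\times C$ is a layer, and it is horizontal by assumption. Its complex dimension is therefore at least $\dim C+1=\dim L$, so $L\subset L'$. In particular, $C$ determines $L$. Thus $\cC_z(\B)$ is the set of pairs $(L,C)$ with $L$ horizontal and $C\in\pi_0(L_z)$, and one element is contained in another if and only if this holds for both entries. The same is true for $z'$.

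Let $\varepsilon\in\C$ represent $z'-z$. For a horizontal layer $L$, choose a vector $(\varepsilon,\eta)$ tangent to $L$. Translation by this vector gives a bijection $\pi_0(L_z)\to\pi_0(L_{z'})$, which does not depend on $\eta$. If $L\subset L'$, the same vector can be used for both layers. Hence these bijections form the required isomorphism.

(2) The set $H_S$ for $\B^N$ has a horizontal component if and only if the system $a_j+\beta_j(\xi)=0$ $(j\in S)$ has a solution $\xi\in K^r$. Fix a solution $\xi_S$ for each such $S$. Let $N$ be a multiple of $d$ such that $\eta_S=N\xi_S$ lies in $dR^r$ for all these $S$. Then
\[
H_S=\{(z,x)\mid \beta_j(x-\eta_Sz)=0\text{ for }j\in S\}.
\]
So the fibers of a horizontal layer have the form $L_0+\eta_Sz$ with $L_0$ connected. They all equal $L_0$ when $dz=0$. Moreover, translation by $(z,0)$ preserves every $H_j$ when $dz=0$. Hence the posets $\cC_z(\B^N)$ for $dz=0$ consist of the same subsets of $E^r$, and the identity map is the required isomorphism.
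\end{proof}

\subsection{Invariance of the poset of layers}

\begin{theorem}\label{thm:mutation}
Let $\B_1$ and $\B_2$ be based lists. For all sufficiently divisible $N$,
\[
\cC(\B_1*_N\B_2)\simeq\cC(\B_1*_N\overline{\B_2}).
\]
\end{theorem}

\begin{proof}
We first reduce to the case $\Lambda=R$. Each layer is the closure of its torsion points. The torsion points of $H_S$ form the common kernel of the $\alpha_i$, $i\in S$, on a power of the torsion subgroup $E_{\rm tor}$. Those of the identity component form the maximal divisible subgroup of this kernel. Hence the poset of layers of a list depends only on the $R$-module $E_{\rm tor}$. A lattice whose ring of multipliers is the quadratic order $R$ is an invertible $R$-module \cite[Proposition 7.4]{cox}. Therefore $\Lambda\otimes\Z_p\simeq R\otimes\Z_p$ for every prime $p$, and $E_{\rm tor}\simeq K/R$. So we may assume that $E=\C/R$. Then $z\mapsto\bar z$ is a group automorphism of $E$.

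Choose $d$ such that all vertical layers of $\B_2$ lie over $d$-torsion points, and take $N$ as in Lemma \ref{lem:equiv} (2) for $\B_1$. An intersection for $\B_1*_N\B_2$ is a disjoint union of fiber products $L_1\times_EL_2$, where $L_1$ is a layer of $\B_1^N$ and $L_2$ is a layer of $\B_2$. If $L_1$ is horizontal, then $L_1\times_EL_2\to L_2$ is a bundle with connected fibers. Hence the layers of the gluing are the following.
\begin{itemize}
\item[(h)] The sets $L_1\times_EL_2$ with $L_1$ and $L_2$ horizontal.
\item[(v)] The sets $\{z\}\times C_1\times C_2$ with $C_1\in\cC_z(\B_1^N)$ and $C_2\in\cC_z(\B_2)$, at least one of them vertical.
\end{itemize}
Inclusions between layers of type (h), and between layers of type (v) over the same point, are componentwise. A layer of type (v) lies in one of type (h) if and only if $C_i\subset(L_i)_z$ for $i=1,2$. There are no other inclusions.

The map $(z,x)\mapsto(\bar z,\bar x)$ carries the layers of $\B_2$ to those of $\overline{\B_2}$. Hence the poset of the mutation has the same description, except that $\cC_z(\B_2)$ is replaced by $\cC_{\bar z}(\B_2)$.

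We define the isomorphism to be the identity on the pairs $(L_1,L_2)$. If $dz=0$, we send the layers of type (v) over $z$ to those of the mutation over $\bar z$. Here $C_2$ is kept, and $C_1$ is moved from $z$ to $\bar z$ by Lemma \ref{lem:equiv} (2). If $dz\neq0$, we send them to those of the mutation over $z$. Here $C_1$ is kept, and $C_2$ is moved from $z$ to $\bar z$ by Lemma \ref{lem:equiv} (1). By the definition of equivalence, this is a bijection that preserves inclusions in both directions.
\end{proof}

\section{Local systems of polynomials}\label{sec:local}

In this section, $E=\C/\Lambda$ is any elliptic curve and $E^\times=E\smallsetminus\{0\}$. We show that Betti numbers of elliptic arrangements compute the dimensions of a large class of spaces of polynomials.

\subsection{Two fibrations}

Let $\Pol_m\subset\Pol(\C)$ be the space of polynomials of degree less than $m$. It has dimension $m(m+1)/2$. The action of $\Lambda$ by translations defines a local system $\cP_m$ on $E$. Its dual $\cL_m$ is a truncation of the logarithm sheaf of Beilinson and Levin \cite{bl}.

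Here is a concrete description of $\cL_m$. Let $\mathcal{S}$ be the local system whose stalk at $v\in E$ is the vector space with basis $\{[w]\}$, where $w$ runs over the preimages of $v$ in $\C$. These preimages are Zariski dense in $\R^2$. So evaluation of polynomials at them defines a surjection $\mathcal S\to\cL_m$.

For $m=2,3$, let $f_m:X_m\to E^\times$ be the family with fibers
\[
X_m(v)=\{u\in(E^\times)^m\mid u_1+\dots+u_m=v\}.
\]
Families of this kind are familiar from the geometric construction of the elliptic polylogarithm (\cite{bl}). We give a direct proof of what we need.

\begin{proposition}\label{prop:split}
The maps $f_2$ and $f_3$ are locally trivial bundles, and
\[
Rf_{2*}\C\simeq\C\oplus\cL_2[-1],\qquad
Rf_{3*}\C\simeq\C\oplus\C^4[-1]\oplus\cL_3[-2].
\]
\end{proposition}

\begin{proof}
Let $T(v)=\{u\in E^m\mid\sum u_j=v\}\simeq E^{m-1}$, and let $D(v)\subset T(v)$ be the union of the divisors $u_j=0$. For $m=2$ it consists of two distinct points. For $m=3$ it consists of three elliptic curves, which meet pairwise transversally in three distinct points. So the pairs $(T(v),D(v))$ form a locally trivial family over $E^\times$.

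The Betti numbers of $X_2(v)$ are $1,3$. The surface $X_3(v)$ is affine and has Euler characteristic $3$. The three curves have a nonsingular intersection matrix, so their classes are independent. The Gysin sequence then gives $H^1(X_3(v))\simeq H^1(E^2)$, with trivial monodromy. Thus the Betti numbers of $X_3(v)$ are $1,4,6$. In both cases $\mathcal{H}=R^{m-1}f_{m*}\C$ has the same rank as $\cL_m$.

By duality, the stalk $\mathcal H_v$ is $H_{m-1}(T(v),D(v);\C)$. For a preimage $w\in\C$ of $v$, consider the singular simplex
\[
\Delta(w):(\tau_1,\dots,\tau_m)\longmapsto(\tau_1w,\dots,\tau_mw)\in T(v)
\qquad\Bigl(\tau_j\geq0,\ \sum\tau_j=1\Bigr).
\]
Its boundary lies in $D(v)$, and it varies continuously with $w$. Hence $[w]\mapsto[\Delta(w)]$ is a morphism of local systems $\psi:\mathcal S|_{E^\times}\to\mathcal H$.

Let $\theta:\C\to\C$ be a nonzero $\R$-linear map. The closed differential form $d\theta(u_1)\wedge\dots\wedge d\theta(u_{m-1})$ restricts to zero on each component of $D(v)$, so it pairs with relative homology. Its integral over $\Delta(w)$ is $\theta(w)^{m-1}/(m-1)!$, for a suitable orientation. Suppose that $\sum c_w[w]\in\Ker\psi$. Since $\Ker\psi$ is a local system,
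\[
\sum c_w\,\theta(w+\varepsilon)^{m-1}=0\quad\text{for all small }\varepsilon\in\C .
\]
Expanding in powers of $\theta(\varepsilon)$ gives $\sum c_w\theta(w)^k=0$ for $0\leq k<m$. The powers $\theta^k$ span $\Pol_m$ as $\theta$ and $k$ vary. So $\Ker\psi$ is contained in the kernel of $\mathcal S\to\cL_m$, and $\cL_m$ is a quotient of the image of $\psi$. Comparing ranks, we obtain $\mathcal H\simeq\cL_m$.

Finally, $E^\times$ has the homotopy type of a graph, so the groups $\operatorname{Ext}^k$ between local systems on it vanish for $k\geq2$. Therefore $Rf_{m*}\C$ is the direct sum of its shifted cohomology sheaves.
\end{proof}

Base change for locally trivial bundles and the projection formula give the following.

\begin{corollary}\label{cor:bundle}
Let $Z$ be a smooth complex algebraic variety, $\varphi:Z\to E^\times$ a morphism, and $\V$ a local system of finite rank on $Z$. Let $Z_m\to Z$ be the pullback of $f_m$, and denote the pullback of $\V$ to $Z_m$ again by $\V$. Then
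\begin{align*}
P(Z_2;\V)&=P(Z;\V)+t\,P(Z;\V\otimes\varphi^*\cL_2),\\
P(Z_3;\V)&=(1+4t)\,P(Z;\V)+t^2P(Z;\V\otimes\varphi^*\cL_3).
\end{align*}
\end{corollary}

\subsection{Extensions of an arrangement}

Let $\A=(\alpha_1,\dots,\alpha_n)$ be an elliptic arrangement in $E^r$.

\begin{definition}
For $k,l\in\Z_{\geq0}^n$, the list $\A[k,l]$ is obtained from $\A$ by the following operations, performed for each $i$.
\begin{itemize}
\item Repeat $k_i$ times: add a new coordinate $u$ and the two linear forms $u$ and $\alpha_i-u$.
\item Repeat $l_i$ times: add two new coordinates $u,u'$ and the three linear forms $u$, $u'$ and $\alpha_i-u-u'$.
\end{itemize}
\end{definition}

If $\A$ is essential, then so is $\A[k,l]$. On complements, each operation pulls back $f_2$ or $f_3$ along $\alpha_i$.

\begin{definition}
Let $y=(y_1,\dots,y_n)$ be a list in a complex vector space $Q$, and let $m\in\Z_{>0}^n$. We denote by $\D(y,m)$ the space of all $p\in\Pol(Q)$ such that, for each $i$ and each $x\in Q$, the function $\zeta\mapsto p(x+\zeta y_i)$ belongs to $\Pol_{m_i}$.

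We write $\D(\A,m)=\D(y,m)$ when $Q$ is the cokernel of $(\alpha_1,\dots,\alpha_n):\C^r\to\C^n$ and $y_i$ is the image of the $i$-th standard basis vector.
\end{definition}

The space $\D(y,m)$ is the common kernel of homogeneous differential operators with constant coefficients. Hence it is graded, and stable under derivatives and translations. It is a variant, with conjugate variables, of the inverse system of a power ideal (\cite{ei, ap}).

\begin{theorem}\label{thm:universal}
For each $m\in\Z_{>0}^n$ there are Laurent polynomials $c_{k,l}\in\Z[t^{\pm1}]$, almost all zero and depending only on $m$, with the following property. For every elliptic arrangement $\A$ with $n$ vectors,
\begin{equation}\label{eq:universal}
P\Bigl(\M(\A);\bigotimes_i\alpha_i^*\cP_{m_i}\Bigr)=\sum_{k,l}c_{k,l}\,P(\M(\A[k,l])).
\end{equation}
The constant term of this polynomial is $\dim\D(\A,m)$.
\end{theorem}

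\begin{proof}
Let $\phi_\A$ be the $\Z[t^{\pm1}]$-linear function on $\Z[t^{\pm1}][X_1,Y_1,\dots,X_n,Y_n]$ defined by
\[
\phi_\A\Bigl(\prod_iX_i^{k_i}Y_i^{l_i}\Bigr)
=P\Bigl(\M(\A);\bigotimes_i\alpha_i^*(\cL_2^{\otimes k_i}\otimes\cL_3^{\otimes l_i})\Bigr).
\]
Repeated use of Corollary \ref{cor:bundle} gives
\begin{equation}\label{eq:basis}
P(\M(\A[k,l]))=\phi_\A\Bigl(\prod_i(1+tX_i)^{k_i}(1+4t+t^2Y_i)^{l_i}\Bigr).
\end{equation}
The products in \eqref{eq:basis} form a basis of the polynomial ring over $\Z[t^{\pm1}]$.

Let $V$ be the dual of $\Pol_2$. The group $\Lambda$ acts on $V$ unipotently, hence through $SL(V)\simeq SL_3(\C)$. The local systems $\cL_2$, $\cL_3$ and $\cP_j$ come from the representations $V$, $\Sym^2V$ and $\Sym^{j-1}V^*$ of this group. Its representation ring is generated by $V$ and $\bigwedge^2V=V^{\otimes2}-\Sym^2V$. So there is $h_j\in\Z[X,Y]$ with $\Sym^{j-1}V^*=h_j(V,\Sym^2V)$ in this ring.

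Representations of $SL_3(\C)$ are semisimple, and $P$ is additive with respect to direct sums of local systems. Hence the left-hand side of \eqref{eq:universal} equals $\phi_\A(\prod_ih_{m_i}(X_i,Y_i))$. Expanding this product in the basis \eqref{eq:basis} proves \eqref{eq:universal}.

The space $\M(\A)$ is connected, and its fundamental group surjects onto $\pi_1(E^r)=\Lambda^r$. So the constant term is the dimension of the space of $\Lambda^r$-invariants in $\bigotimes_i\Pol_{m_i}\subset\Pol(\C^n)$. A polynomial invariant under translations by a lattice is invariant under its real span. The invariants are therefore the elements of $\bigotimes_i\Pol_{m_i}$ that descend to the cokernel of $\C^r\to\C^n$. This is $\D(\A,m)$.
\end{proof}

\section{Curves with complex multiplication}\label{sec:cm}

In this section, $E$ has complex multiplication by an order $R$ of $K$, and $\lambda\in K$ is a non-real number. We construct a space of polynomials that remembers $\lambda$, and deduce the main theorem.

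\subsection{A space of polynomials with a parameter}

Let $(s,w,x_1,\dots,x_{10})$ be coordinates on $\C^{12}$. Put
\begin{align*}
\mu_1&=x_1x_2x_3x_4\bar x_5,& F_1&=s^3(\bar sw+\lambda s\bar w),\\
\mu_2&=x_6x_7x_8\bar x_9\bar x_{10},& F_2&=s^2\bar s\,(\bar sw+s\bar w),
\end{align*}
and $\Phi_i=\mu_i-F_i$. The quintic forms $\Phi_1$ and $\Phi_2$ have bidegrees $(4,1)$ and $(3,2)$ in the coordinates and their conjugates. Hence the set
\[
Y=\{y\in K^{12}\mid\Phi_1(y)=\Phi_2(y)=0\}
\]
is stable under multiplication by $K$.

\begin{lemma}\label{lem:quintics}
The quintic forms vanishing on $Y$ are the linear combinations of $\Phi_1,\Phi_2,\overline{\Phi_1},\overline{\Phi_2}$.
\end{lemma}

\begin{proof}
The group $U=\{x\in(K^\times)^{10}\mid\mu_1(x)=\mu_2(x)=1\}$ acts on $Y$ by multiplying the last ten coordinates. It is parametrized by the eight coordinates other than $x_1$ and $x_6$. Since $K$ is dense in $\C$, a Laurent monomial in the $x_j$ and $\bar x_j$ is trivial on $U$ only if it is a Laurent monomial in $\mu_1,\mu_2,\bar\mu_1,\bar\mu_2$. These four monomials have degree $5$ and involve disjoint sets of variables. It follows that two distinct monomials of degree at most $5$ define the same character of $U$ only if both belong to $\{1,\mu_1,\mu_2,\bar\mu_1,\bar\mu_2\}$.

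The space of quintic forms vanishing on $Y$ is $U$-stable, so it is spanned by eigenvectors. An eigenvector is either the product of a single monomial in the $x_j,\bar x_j$ with a polynomial $q(s,w)$, or has the shape
\[
q(s,w)+c_1\mu_1+c_2\mu_2+c_3\bar\mu_1+c_4\bar\mu_2 .
\]
Every $(s,w)\in K^2$ with $F_1F_2\neq0$ extends to a point of $Y$ with all $x_j\neq0$, and these pairs are dense in $\C^2$. So an eigenvector of the first kind vanishes on $Y$ only if it is zero. One of the second kind vanishes on $Y$ only if $q=-(c_1F_1+c_2F_2+c_3\overline{F_1}+c_4\overline{F_2})$.
\end{proof}

Define
\[
\N_\lambda=\{p\in\Pol(\C^{12})\mid\deg p<5\}\oplus\langle\Phi_1,\Phi_2,\overline{\Phi_1},\overline{\Phi_2}\rangle .
\]

\begin{lemma}\label{lem:design}
There are a list $y=(y_1,\dots,y_n)$ of nonzero vectors spanning $K^{12}$, in which every vector occurs at least twice, and $m\in\{5,6\}^n$, such that
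\[
\D(y,m)=\N_\lambda,\qquad\D(\bar y,m)=\N_{\bar\lambda}.
\]
\end{lemma}

\begin{proof}
A form $p$ of degree $j$ has degree less than $j$ along all complex lines in a direction $v$ if and only if $p$ vanishes on $\C v$. By Lemma \ref{lem:quintics} and finite dimensionality, we can choose finitely many nonzero vectors in $Y$ such that the quintic forms vanishing on their complex lines are exactly $\langle\Phi_1,\Phi_2,\overline{\Phi_1},\overline{\Phi_2}\rangle$. Give them $m_i=5$. Add finitely many nonzero vectors of $K^{12}$ such that no nonzero sextic form vanishes on all of their complex lines, and give them $m_i=6$. These vectors span $K^{12}$. Finally, repeat every entry.

The graded space $\D(y,m)$ agrees with $\N_\lambda$ in degrees at most $6$. It is closed under derivatives and is zero in degree $6$, so it is zero in all higher degrees. This proves the first equality. Composition with complex conjugation on $\C^{12}$ carries $\D(y,m)$ to $\D(\bar y,m)$, and $\N_\lambda$ to $\N_{\bar\lambda}$. This proves the second.
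\end{proof}

\subsection{Gluing two such spaces}

Let $A=\Pol(\C^{11})$ be the algebra of polynomials in $(w,x)$, and let $A'$ be a second copy, with variables $(w',x')$. For $\lambda'\in\{\lambda,\bar\lambda\}$, let $\N'_{\lambda'}$ be the space $\N_{\lambda'}$ written in the variables $(s,w',x')$. Inside the algebra of polynomials in $(s,w,x,w',x')$, define
\[
\D_{\lambda,\lambda'}=(\N_\lambda\otimes A')\cap(\N'_{\lambda'}\otimes A).
\]

\begin{proposition}\label{prop:jump}
$\dim\D_{\lambda,\lambda}=\dim\D_{\lambda,\bar\lambda}+2$.
\end{proposition}

\begin{proof}
Let $\cF_\lambda=\langle F_1,F_2,\overline{F_1},\overline{F_2}\rangle$, and let $\cF'_{\lambda'}$ be the corresponding space in the variables $(s,w')$. Write $p=\sum p_{i,j,j'}$, where $p_{i,j,j'}$ has degree $i$ in $s$, degree $j$ in $(w,x)$ and degree $j'$ in $(w',x')$. The condition $p\in\N_\lambda\otimes A'$ says the following.
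\begin{itemize}
\item The components with $i+j\geq5$ vanish unless $(i,j)=(4,1)$ or $(0,5)$.
\item $p_{4,1,j'}\in\cF_\lambda\otimes A'$.
\item $p_{0,5,j'}$ is obtained from $p_{4,1,j'}$ by substituting $-\mu_a$ for $F_a$ and $-\bar\mu_a$ for $\overline{F_a}$.
\end{itemize}
The other condition is the same with $j$ and $j'$ exchanged. It forces $p_{4,1,j'}=0$ for $j'\geq2$. Hence $p_{0,5,j'}=0$ for $j'\geq2$, and the two remaining components $p_{0,5,0}$ and $p_{0,5,1}$ satisfy the other condition automatically. The same holds with the two sides exchanged.

Consequently, an element of $\D_{\lambda,\lambda'}$ amounts to the following independent choices: arbitrary components with $i+j<5$ and $i+j'<5$, an element $p_{4,1,0}\in\cF_\lambda$, an element $p_{4,0,1}\in\cF'_{\lambda'}$, and an element $p_{4,1,1}$ of
\[
I=(\cF_\lambda\otimes\langle w',\bar w'\rangle)\cap(\cF'_{\lambda'}\otimes\langle w,\bar w\rangle).
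\]
Only the dimension of $I$ can depend on $\lambda'$.

Put $e_i=s^i\bar s^{\,4-i}$ and $(\rho_1,\rho_2,\rho_3,\rho_4)=(\bar\lambda^{-1},1,1,\lambda)$. Then
\[
\cF_\lambda=\{fw+(Jf)\bar w\mid f\in\langle e_0,\dots,e_3\rangle\},
\qquad\text{where }Je_{a-1}=\rho_ae_a .
\]
Define $\rho'_a$ and $J'$ in the same way from $\lambda'$. An element of $I$ has the shape
\[
f\,ww'+(Jf)\,\bar ww'+(J'f)\,w\bar w'+h\,\bar w\bar w',\qquad h=JJ'f=J'Jf .
\]
The compositions are defined exactly when $f\in\langle e_0,e_1,e_2\rangle$, and
\[
(JJ'-J'J)\,e_{a-1}=(\rho'_a\rho_{a+1}-\rho_a\rho'_{a+1})\,e_{a+1}\qquad(a=1,2,3).
\]
The coefficient vanishes for $a=2$. For $a=1$ and $a=3$ it vanishes if and only if $\lambda'=\lambda$. Thus $\dim I=3$ for $\lambda'=\lambda$, and $\dim I=1$ for $\lambda'=\bar\lambda$.
\end{proof}

\subsection{Arrangements with different Betti numbers}

\begin{theorem}\label{thm:main}
Let $E$ be an elliptic curve with complex multiplication. There are two essential elliptic arrangements over $E$, in the same power of $E$, whose posets of layers are isomorphic and whose complements have different Betti numbers.
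\end{theorem}

\begin{proof}
Take $y$ and $m$ from Lemma \ref{lem:design}. Let $\pi:K^n\to K^{12}$ send the $j$-th standard basis vector to $y_j$. Choose a basis of $\Ker\pi$ inside $R^n$, write it as the columns of an $n\times r$ matrix, and let $\beta_1,\dots,\beta_n$ be the rows. They are nonzero because each $y_j$ is repeated. Choose $a\in R^n$ such that $\pi(a)$ is a positive integer multiple of $e=(1,0,\dots,0)$. Let $\B$ be the based list of the vectors $(a_j,\beta_j)$. For a positive integer $N$, put
\[
\A=\B*_N\B,\qquad\A'=\B*_N\overline\B,\qquad\widetilde m=(m,m).
\]
Both lists are essential, because $a$ does not lie in $\Ker\pi$.

For either list, the cokernel in the definition of $\D$ is
\[
Q=(\C^{12}\oplus\C^{12})/\C\,(Ne,e).
\]
The distinguished vectors are $(y_j,0)$ and $(0,y_j)$ for $\A$, and $(y_j,0)$ and $(0,\bar y_j)$ for $\A'$. Put $\lambda'=\lambda$ in the first case and $\lambda'=\bar\lambda$ in the second. A polynomial on $Q$ has the shape $q(s-Ns',w,x,w',x')$. The spaces $\N_\lambda$ and $\N_{\lambda'}$ are stable under translations. So, by Lemma \ref{lem:design}, this polynomial satisfies the degree conditions if and only if
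\[
q(s,w,x,w',x')\in\N_\lambda\otimes A'
\quad\text{and}\quad
q(-Ns,w,x,w',x')\in\N'_{\lambda'}\otimes A .
\]
The substitution $(s,w')\mapsto(-Ns,N^{-4}w')$ preserves $\N'_{\lambda'}$. Hence the two conditions together say that $q(s,w,x,N^4w',x')\in\D_{\lambda,\lambda'}$. By Proposition \ref{prop:jump},
\begin{equation}\label{eq:difference}
\dim\D(\A,\widetilde m)=\dim\D(\A',\widetilde m)+2\qquad\text{for every }N .
\end{equation}

Let $\Omega$ be the finite set of pairs $(k,l)$ with $c_{k,l}\neq0$ in Theorem \ref{thm:universal} for $\widetilde m$. It does not depend on $N$. Write $k=(k^1,k^2)$ and $l=(l^1,l^2)$ according to the two halves of the list. Regard $\B_i=\B[k^i,l^i]$ as a based list, with the new coordinates placed in the fiber. Up to the order of the coordinates,
\[
\A[k,l]=\B_1*_N\B_2,\qquad\A'[k,l]=\B_1*_N\overline{\B_2}.
\]
By Theorem \ref{thm:mutation}, we can choose one $N$ such that $\cC(\A[k,l])\simeq\cC(\A'[k,l])$ for all $(k,l)\in\Omega$. If $\M(\A[k,l])$ and $\M(\A'[k,l])$ had the same Poincar\'e polynomial for all these pairs, then Theorem \ref{thm:universal} would contradict \eqref{eq:difference}. So one of the pairs has the required properties.
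\end{proof}

\begin{corollary}
Over a curve with complex multiplication, the number of distinct Poincar\'e polynomials that occur for a single poset of layers is unbounded.
\end{corollary}

\begin{proof}
Let $P\neq P'$ be the Poincar\'e polynomials of the two arrangements in Theorem \ref{thm:main}. Take the product of $i$ copies of the first and $j-i$ copies of the second. The poset of layers does not depend on $i$. The Poincar\'e polynomials $P^i(P')^{j-i}$, $0\leq i\leq j$, are distinct because $P(0)=P'(0)=1$.
\end{proof}

\begin{remark}
The proof produces a finite collection of pairs and shows that at least one of them works. It does not identify that pair or the degree in which the Betti numbers differ, and the arrangements are large. We do not know the smallest possible degree, or whether there are examples in which all intersections are connected.
\end{remark}

\section{Arrangements with combinatorial Betti numbers}\label{sec:rigid}

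In this section, $G$ is compact. We show that both features of the above examples, the non-real coefficients and the decomposition into two halves, are necessary.

\subsection{Invariant differential forms}

The atoms of $\cC(\A)$ are the connected components of the $H_i$. For a layer $W$, let $\mathfrak t_W$ be its complexified tangent space, viewed as a subspace of the complexified Lie algebra $\mathfrak t$ of $G^r$. It is the intersection of the $\mathfrak t_H$ over the atoms $H\supset W$.

\begin{proposition}\label{prop:forms}
The Betti numbers of $\M(\A)$ are determined by $\cC(\A)$ and the family of subspaces $\mathfrak t_H\subset\mathfrak t$ indexed by the atoms, up to linear isomorphism.
\end{proposition}

\begin{proof}
For a set $S$ of atoms, let $W_S$ be their intersection. Its components are the minimal upper bounds of $S$ in $\cC(\A)$. Order the atoms. The extension by zero of the constant sheaf on $\M(\A)$ has a Mayer-Vietoris resolution whose $i$-th term is $\bigoplus_{\#S=i}\C_{W_S}$. So $H_c^*(\M(\A);\C)$ is the cohomology of the double complex of smooth differential forms $\bigoplus_{\#S=i}\Omega^j(W_S)$.

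Translation-invariant differential forms are closed, they map isomorphically to the cohomology of each layer, and they are preserved by restriction. Hence
\[
H_c^k(\M(\A);\C)\simeq\bigoplus_{i+j=k}H^i(C^{\bullet,j}),
\qquad
C^{i,j}=\bigoplus_{\#S=i}\ \bigoplus_{W\in\pi_0(W_S)}\textstyle\bigwedge^j\mathfrak t_W^*,
\]
where the differential is the alternating sum of restrictions. These complexes depend only on the stated data. The claim follows by Poincar\'e duality.
\end{proof}

\subsection{Recovering the vectors from the poset}

A list of vectors of rank $r$ is \emph{$3$-connected} if
\[
\rank X+\rank X^c-r\geq\min(\#X,\#X^c,2)
\]
for every sublist $X$ with complement $X^c$.

We use the following theorem of Loewy \cite[Theorem 1]{loewy}. Let $B$ be an irreducible $n\times n$ matrix over a field, with $n\geq4$. Suppose that for every set $X$ of indices with $2\leq\#X\leq n-2$, one of the blocks $B[X,X^c]$ and $B[X^c,X]$ has rank at least $2$. Then every matrix with the same principal minors as $B$ is diagonally similar to $B$ or to its transpose.

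The real case of the next lemma follows the arguments of Lenz \cite{lenz} and Pagaria \cite{pag-comb}.

\begin{lemma}\label{lem:rigid}
Let $(v_1,\dots,v_n)$ and $(v_1',\dots,v_n')$ be spanning lists in $\C^r$ such that $|\det v_S|=|\det v'_S|$ for all $r$-element sets $S$. Suppose that the first list is real or $3$-connected. Then some linear automorphism of $\C^r$ maps $\C v_i$ to $\C v_i'$ for all $i$, or maps $\C\bar v_i$ to $\C v'_i$ for all $i$.
\end{lemma}

\begin{proof}
Using a common basis, write the lists as matrices $(I\mid P)$ and $(I\mid P')$. Corresponding minors of $P$ and $P'$ have equal absolute values. In particular, their nonzero entries form the same bipartite graph. We must show that $P'$ is obtained from $P$ or $\overline P$ by rescaling rows and columns. After rescaling by complex numbers of absolute value $1$, we may assume that $P'$ and $P$ agree on a spanning forest of the graph. This settles the case $n\leq3$, where the graph is a forest.

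Suppose that $P$ is real and $P'\neq P$. Among the edges on which they differ, choose one whose endpoints are joined by a shortest possible path of edges on which they agree. This edge and this path form a cycle with no chord. The corresponding minors of $P$ and $P'$ are $a+b$ and $a+\zeta b$, where $a,b$ are nonzero real numbers, $|\zeta|=1$ and $\zeta\neq1$. This contradicts $|a+b|=|a+\zeta b|$.

Suppose that the list is $3$-connected and $n\geq4$. Let
\[
B=\begin{pmatrix}0&P\\ \overline P^{\,T}&0\end{pmatrix},
\]
and define $B'$ from $P'$ in the same way. Let $X$ consist of a set $I$ of rows and a set $J$ of columns of $P$. The principal minor of $B$ on $X$ is $(-1)^{\#I}|\det P[I,J]|^2$ if $\#I=\#J$, and is zero otherwise. So $B$ and $B'$ have the same principal minors. Moreover,
\[
\rank B[X,X^c]=\rank P[I,J^c]+\rank P[I^c,J]=\rank X+\rank X^c-r .
\]
Thus $B$ satisfies Loewy's hypotheses, and $B'$ is diagonally similar to $B$ or to $B^T=\overline B$.
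\end{proof}

\begin{theorem}\label{thm:positive}
Let $\A$ and $\A'$ be essential arrangements with $\cC(\A)\simeq\cC(\A')$. Their complements have the same Betti numbers in each of the following cases.
\begin{itemize}
\item[(1)] Both are defined over $\Z$, for the same compact group $G$.
\item[(2)] Both are elliptic arrangements, and $\A$ becomes $3$-connected when one vector is kept from each class of proportional vectors.
\end{itemize}
\end{theorem}

\begin{proof}
For an atom $H$, choose $i$ such that $H$ is a component of $H_i$. Let $n_H=\#\pi_0(H_i)$ and $v_H=n_H^{-1/g}\alpha_i$. Let $S$ be a set of $r$ atoms with independent vectors. The corresponding $\alpha_i$ define an isogeny $G^r\to G^r$ of degree $|\det(\alpha_i)|^g$. It factors as
\[
G^r\longrightarrow\prod_{H\in S}G^r/H^0\longrightarrow G^r,
\]
where $H^0$ is the subtorus parallel to $H$, and the second map has degree $\prod n_H$. The intersection of the atoms in $S$ is a fiber of the first map, so it has $|\det v_S|^g$ points. If the vectors are dependent, the intersection has no isolated points. In both cases, $|\det v_S|^g$ is the number of minimal upper bounds of $S$ of rank $r$ in $\cC(\A)$.

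Therefore the lists $(v_H)$ and $(v'_H)$ attached to $\A$ and $\A'$ have minors of equal absolute values. In particular, they have the same classes of proportional vectors. We apply Lemma \ref{lem:rigid}, keeping one vector from each class in case (2).

In case (1), we have $\mathfrak t=\C^r\otimes\C^g$ and $\mathfrak t_H=\Ker v_H\otimes\C^g$, with $v_H$ real. In case (2), we have $\mathfrak t=\C^r\oplus\C^r$ and $\mathfrak t_H=\Ker v_H\oplus\Ker\bar v_H$, and conjugating all the vectors only exchanges the two summands. So in both cases the two families of subspaces are linearly isomorphic, and Proposition \ref{prop:forms} applies.
\end{proof}

For $g=2$, part (1) is contained in Pagaria's result \cite{pag-ell}. Combining it with Theorem \ref{thm:main}, we obtain the dichotomy stated in the introduction.

\begin{corollary}\label{cor:dichotomy}
The Betti numbers of complements of essential elliptic arrangements over $E$ are determined by the poset of layers if and only if $\End(E)=\Z$.
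\end{corollary}

\section{Integral homology}\label{sec:integral}

In this section, all arrangements are defined over $\Z$. Torsion can occur when $G$ is compact (\cite{br}). We show that the poset of layers does not control it. As in Pagaria's toric example \cite{pag-two}, we compare two finite covers of one arrangement.

\subsection{Two covers with the same poset}

Let $G=(S^1)^g$ with $g\geq2$, let $n=2g+2$, and let $\ell>6g+3$ be a prime. Define three lists in $\Z^4$, indexed by $1\leq i\leq n$:
\[
\A_0=\bigl((1,i,i^2,i^3)\bigr),\qquad
\A_1=\bigl((1,i,i^2,\ell i^3)\bigr),\qquad
\A_2=\bigl((1,i,\ell i^2,i^3)\bigr).
\]
For example, when $g=2$ we may take $\ell=17$, and each list defines six divisors in $E^4$.

\begin{theorem}\label{thm:torsion}
The posets $\cC(\A_1)$ and $\cC(\A_2)$ are isomorphic. The group $H_{g-1}(\M(\A_1);\Z)$ has $\ell$-torsion, and $H_{g-1}(\M(\A_2);\Z)$ has none.
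\end{theorem}

\begin{proof}
The arrangements $\A_1$ and $\A_2$ are the preimages of $\A_0$ under the coverings $G^4\to G^4$ that multiply one coordinate by $\ell$. Both coverings have degree $\ell^g$. Any four vectors of $\A_0$ are independent, so the layers of positive dimension come from sets $S$ with $\#S\leq3$.

For such $S$, the number of components of $H_S$ is the $g$-th power of the greatest common divisor of the maximal minors of the vectors in $S$. Passing from $\A_0$ to $\A_1$ or $\A_2$ multiplies some of these minors by $\ell$. In each case there is a minor that avoids the rescaled coordinate and is prime to $\ell$. Indeed, for $S=\{i,j,k\}$ it is a Vandermonde determinant, multiplied by $i+j+k\leq6g+3$ in the case of $\A_2$. For smaller $S$ it comes from the first $\#S$ coordinates.

So the greatest common divisor does not change, and every layer of positive dimension has connected preimage. Therefore both $\cC(\A_1)$ and $\cC(\A_2)$ are obtained from $\cC(\A_0)$ by replacing each point by $\ell^g$ copies of it. They are isomorphic.

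Now let $(\alpha_i)$ be $\A_1$ or $\A_2$, let $T=G^4$, and let $D=\bigcup H_i$. Each $H_i$ is connected of dimension $3g$, and pairwise intersections have dimension $2g\leq3g-2$. Hence $H^{3g}(D;\Z)=\Z^n$. The cohomology sequence of $(T,D)$ and duality give an exact sequence
\[
H_g(T;\Z)\xrightarrow{\ \delta\ }\Z^n\longrightarrow H_{g-1}(T\smallsetminus D;\Z)\longrightarrow H_{g-1}(T;\Z)\longrightarrow0 .
\]
The $i$-th component of $\delta$ is the map $\alpha_{i*}:H_g(T;\Z)\to H_g(G;\Z)=\Z$. Evaluate $\delta$ on the standard basis of $H_g(T;\Z)=\bigwedge^g(\Z^4\otimes\Z^g)$. We find that its image is spanned by the vectors $(f(\alpha_i))_i$, where $f$ runs over the monomials of degree $g$ in four variables.

Over $\Q$, these give the vectors $(i^k)_i$ for $0\leq k\leq3g$, which span $\Q^n$. So the torsion subgroup of $H_{g-1}(T\smallsetminus D;\Z)$ is the cokernel of $\delta$. It has $\ell$-torsion if and only if $\delta$ has rank less than $n$ modulo $\ell$.

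For $\A_1$, only the exponents $k\leq2g$ survive modulo $\ell$, so the rank is at most $n-1$. For $\A_2$, the exponents $k\leq3g-2$ and $k=3g$ survive. If $g\geq3$, these include $0,\dots,n-1$, and the Vandermonde determinant is prime to $\ell$. If $g=2$, the exponents are $0,1,2,3,4,6$. The determinant is then $1+\dots+6=21$ times the Vandermonde determinant, and is again prime to $\ell$. So the rank is $n$.
\end{proof}

\subsection{Classification of the groups}

Theorems \ref{thm:lty}, \ref{thm:positive} and \ref{thm:torsion}, together with the description of the circle case in \S\ref{sec:background}, give the following.

\begin{corollary}
Let $G$ be a connected abelian Lie group of positive dimension, and consider essential arrangements defined over $\Z$.
\begin{itemize}
\item[(1)] The rational Betti numbers of the complement are determined by the poset of layers.
\item[(2)] The integral homology groups of the complement are determined by the poset of layers if and only if $G$ is non-compact or $G=S^1$.
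\end{itemize}
\end{corollary}

\end{document}
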